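# Correlators in non-conformal $\mathcal N=2$ gauge theories: corrections to localization up to four loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chiral/anti-chiral two-point functions in SU($N$) $\mathcal N=2$ gauge theories with arbitrary massless matter and $\beta$-function coefficient $\beta_0\neq0$. The flat-space correlators are known to agree with localization on $S^4$ up to two loops, and the agreement has been conjectured to persist. We show that, to all loops, it holds up to terms of order $\beta_0^2$, and we express the coefficient of $\beta_0^2$ as an integrated four-point function. For $\operatorname{tr}\phi^2$ this coefficient vanishes identically. We then obtain the flat-space correlators of all operators through four loops at finite $N$. The conjecture fails at three loops by a universal term proportional to $\zeta(3)\beta_0^3$. At four loops the discrepancy can no longer be removed by redefining the coupling.

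## 1 Introduction

Localization on the four-sphere turns a class of observables of $\mathcal N=2$ gauge theories into matrix integrals [2]. In a superconformal theory a Weyl transformation carries these results to flat space. The two-point functions of chiral and anti-chiral operators are obtained in this way exactly in the coupling [3–5].

When the $\beta$-function does not vanish, the Weyl transformation is anomalous. Nevertheless, ratios of correlators in SQCD agree with the matrix model at two loops [6]. The half-BPS Wilson loop agrees up to order $g^6$, once terms subleading to the large logarithms are dropped [7]. Billò, Griguolo, Lerda and Testa [1] showed that the two-loop correlators themselves agree, for all operators and matter representations, if the matrix model is evaluated at the running coupling. They conjectured that this continues throughout the perturbative regime, and gave the corresponding three-loop prediction. The correspondence has since motivated strong-coupling studies [8]. To our knowledge, generic flat-space correlators have not been computed beyond two loops.

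Here we determine how far the correspondence extends. We find three results.

1. To all orders, the flat-space and matrix-model correlators differ by $O(\beta_0^2)$. The leading difference is the integrated four-point function (3.7).
2. For $\operatorname{tr}\phi^2$ the difference is $O(\beta_0^3)$ to all orders.
3. Through four loops the difference is given by (4.12), for all operators, all $N$ and all matter representations. It is non-zero from three loops on.

Our method trades the Weyl anomaly for a position-dependent coupling, as in the local renormalization group [10, 11]. Such couplings have also appeared in localization [12]. The closest argument we know is that of Georgoudis, Minahan, Nedelin and Wen [9]. They showed that sphere and flat-space correlators of maximally supersymmetric Yang–Mills theory in $4-2\varepsilon$ dimensions agree to first order in $\varepsilon$, and found a mismatch at second order. The new ingredient here is a supersymmetric background, different from the sphere, around which the mismatch can be calculated.

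All statements are perturbative. We take as given the localization formula and a renormalization that preserves $\mathcal N=2$ supersymmetry, including for local couplings.

Section 2 introduces local couplings and two Ward identities. Section 3 derives the all-order relation with the matrix model. Section 4 evaluates it through four loops, and Section 5 contains our conclusions. Integrals and color factors are treated in the appendices.

## 2 Field theory set-up

The hypermultiplets transform in a representation $\mathcal R$ of Dynkin index $i_{\mathcal R}$. We set

$$
\beta_0=2(N-i_{\mathcal R}),\qquad b=\frac{\beta_0}{16\pi^2},\qquad \hat g^2=\frac{g^2}{8\pi^2},\qquad \kappa=bg^2=\tfrac12\beta_0\hat g^2 . \tag{2.1}
$$

We consider two operators of dimension $n$,

$$
O=R_{\vec n}^{a_1\dots a_n}\phi^{a_1}\cdots\phi^{a_n},\qquad \bar O=R_{\vec m}^{a_1\dots a_n}\bar\phi^{a_1}\cdots\bar\phi^{a_n}.
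$$

Here $R_{\vec n}$ and $R_{\vec m}$ are symmetric invariant tensors and $\operatorname{tr}T^aT^b=\frac12\delta^{ab}$. The scalar is holomorphically normalized, so it includes the factor of the bare coupling that is explicit in [1]. At separation $\ell$,

$$
\langle O\,\bar O\rangle=\frac{G}{(4\pi^2\ell^2)^n},\qquad G=g^{2n}G^{(0)}+\dots,\qquad G^{(0)}=n!\,R_{\vec n}^{a_1\dots a_n}R_{\vec m}^{a_1\dots a_n}. \tag{2.2}
$$

By "$k$ loops" we mean relative order $g^{2k}$. The running coupling is

$$
\frac1{g^2}=\frac1{g_*^2}-b\log(\mu^2\ell^2)+c\,b . \tag{2.3}
$$

We choose the scheme constant $c$ so that $g$ is the coupling of the matrix model on a sphere of diameter $\ell$. We will see that this is the choice for which $G$ has no one-loop term, as in [1]. That condition, one-loop exact running and the RG invariance of $O$ leave no further scheme freedom.

At $k$ loops, $G$ is a polynomial of degree at most $k$ in the multiplicities of the irreducible components of $\mathcal R$. Negative multiplicities correspond to hypermultiplets of opposite statistics. We say that a quantity is $O(\beta_0^j)$ if, at each loop order, its polynomial is divisible by $\beta_0^j$.

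### 2.1 Local couplings

Let $A=\operatorname{tr}\phi^2$. We write the vector-multiplet action as

$$
S=\int d^4x\,\big(u\,\mathcal C+\bar u\,\bar{\mathcal C}\big),\qquad \mathcal C=Q^4A=-\phi^a\Box\bar\phi^a+\dots,\qquad \bar Q^4\mathcal C=\Box^2A, \tag{2.4}
$$

with $\bar{\mathcal C}=\bar Q^4\bar A$. For constant couplings $u+\bar u=1/g_*^2$, while $u-\bar u$ is proportional to the $\theta$-angle and drops out of perturbation theory.

We promote $u$ and $\bar u$ to independent background chiral and anti-chiral superfields. Unless stated otherwise, only their lowest components are non-zero. The U(1) charge, equal to 1 for $\phi$, is then conserved. We will often use the fact that the dimension of an operator is at least the modulus of its charge, with equality only for polynomials in $\phi$ or in $\bar\phi$.

Holomorphy and independence of the $\theta$-angle allow only the one-loop renormalization of $u$ [13], and no renormalization of $O$. The local renormalization group therefore takes a simple form. The theory with metric $e^{2\sigma}dx^2$ is equivalent to the flat theory with

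$$
u\to u-b\,\sigma,\qquad \bar u\to\bar u-b\,\sigma, \tag{2.5}
$$

and $O$ has Weyl weight $n$. In superspace, $\sigma$ is replaced by the chiral super-Weyl parameter and its conjugate.

We use coordinates in which $O$ is at $x=0$ and $\bar O$ is at $x=\infty$. We call $F[u,\bar u]$ the correlator in this frame, normalized as $G$ is. Three backgrounds will be relevant.

**Flat space.** The metric is $\ell^2dx^2/(x-e)^4$, where the unit vector $e$ is the image of the original point at infinity. By (2.5), $G$ is the value of $F$ at

$$
u=u_0+b\log(x-e)^2,\qquad \bar u=\bar u_0+b\log(x-e)^2, \tag{2.6}
$$

with $u_0+\bar u_0=1/g_*^2-b\log\mu^2\ell^2$.

**The sphere.** For diameter $\ell$ the metric is $\ell^2dx^2/(1+x^2)^2$. The supercharges of the sphere that preserve both insertions have the form $\mathcal Q=\bar Q+\bar S$. They act linearly on chiral superspace, as $\delta x\propto\theta\sigma\bar\epsilon$ and $\delta\theta\propto x\bar\epsilon$. They preserve the chiral measure and the combination $w=x^2+\theta^2$, where $\theta^2$ is a suitably normalized component of the SU(2)$_R$ triplet $\theta^i\theta^j$. The super-Weyl factor is $1+w$ (see [14] for its AdS form). The sphere thus corresponds to

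$$
u=u_0+b\log(1+w) \tag{2.7}
$$

and its conjugate, with the same constants $u_0,\bar u_0$ as in (2.6).

**The reference background.** We define

$$
u_*=u_0,\qquad \bar u_*=\bar u_0+b\log x^2 . \tag{2.8}
$$

We also use the *exchanged frame*, with $x'^2=1/x^2$, in which $\bar O$ is at the origin and $O$ is at infinity. There both couplings are shifted by $b\log x'^2$, so that $\bar u_*$ is constant and $u_*=u_0+b\log x'^2$. Every statement below has a mirror image, obtained by passing to this frame and exchanging chiral with anti-chiral.

### 2.2 Two Ward identities

**Short distances.** Suppose that $\bar u$ is smooth near $\bar O$. Change $u$ inside a ball of radius $\rho$ around $\bar O$, by an amount growing at most logarithmically. The effect is a sum of local operators of charge $-n$. Those of dimension $\Delta$ come with coefficients $\rho^{\Delta-n}$ times powers of $\log\rho$.

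Only polynomials in $\bar\phi$ could survive as $\rho\to0$, and for these we may take $\bar u$ constant. Then $Q$ is a symmetry which annihilates $\bar O$, and the perturbation $Q^4\!\int\delta u\,A$ produces only $Q$-exact operators. A polynomial in $\bar\phi$ is not $Q$-exact, because no operator has dimension $n-\frac12$ and charge $\frac12-n$. Hence the effect of the ball vanishes as $\rho\to0$.

Logarithmic singularities of $u$ at $\bar O$, or of $\bar u$ at $O$, are therefore harmless. So are those at $e$: there the only unsuppressed operator is the identity, which cancels in the normalized correlator.

**Independence of one coupling.** If $u=u_*$, then $\bar Q$ is unbroken for any $\bar u$. It annihilates $O$. It also annihilates $\bar O$ at infinity, since the correlators of $\bar Q\bar O$ fall off faster than those of $\bar O$. A variation of $\bar u$ changes the action by $\bar Q^4\!\int\delta\bar u\,\bar A$, so it has no effect if it vanishes at the position of $\bar O$. Together with the mirror statement, this gives

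$$
F[u_*,\bar u_*+\delta\bar u]=F[u_*,\bar u_*]=F[u_*+\delta u,\bar u_*]\qquad\text{if}\quad \delta u(0)=\delta\bar u(\infty)=0 . \tag{2.9}
$$

These equalities hold for finite variations and for any $\beta_0$.

## 3 Matrix model approach

With instantons neglected, the sphere correlators of operators at the poles are [2, 4]

$$
M(O,\bar O)=\frac1{\mathcal Z}\int da\;O(ga)\,\bar O(ga)\,e^{-\operatorname{tr}a^2-S_{\rm int}},\qquad S_{\rm int}=-\sum_{m\ge2}(-\hat g^2)^m\frac{\zeta(2m-1)}m\operatorname{Tr}'a^{2m}, \tag{3.1}
$$

where $\operatorname{Tr}'=\operatorname{Tr}_{\mathcal R}-\operatorname{Tr}_{\rm adj}$. The matrix-model prediction $G^{\rm mm}$ is obtained by orthogonalizing each operator against those of lower dimension, using the full measure. Through three loops this is equivalent to the free normal ordering of [1].

### 3.1 The correlator computed by the matrix model

We first show that, to all orders and for any $\beta_0$,

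$$
G^{\rm mm}=F[u_*,\bar u_*]. \tag{3.2}
$$

Consider $u_\epsilon=u_0+b\log(1+\epsilon w)$ and its mirror image $\bar u_\epsilon$, for $0<\epsilon\le1$. At $\epsilon=1$ this is the sphere. The difference $u_\epsilon-u_1$ is a smooth chiral superfield on the sphere. It is $\mathcal Q$-invariant, being a function of $w$, and its lowest component vanishes at the north pole.

We use the following result of [4, 15]. For a chiral multiplet of weight two on $S^4$, the integrated top component equals a constant times the bottom component at the north pole, plus a $\mathcal Q$-exact term. Apply this to the product of $\partial_\epsilon u_\epsilon$ with the multiplet of $A$, and to its mirror image. It follows that the $\epsilon$-derivative of the action is $\mathcal Q$-exact. By Section 2.2, contact terms at the poles can only add operators of lower dimension to $O$ and $\bar O$. The orthogonalized correlator is therefore equal to $G^{\rm mm}$ for every $\epsilon$.

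Now let $\epsilon=\rho^2\to0$. In the exchanged frame $x'^2w=1+\theta'^2$, so

$$
u_\epsilon-u_*=b\log\Big(1+\rho^2\,\frac{1+\theta'^2}{x'^2}\Big).
$$

This is concentrated within a distance $\rho$ of $\bar O$, and acts as a sum of local operators there. Terms with $j$ powers of $\theta'^2$ produce operators of charge $j-n$. Those of dimension $\Delta$ have coefficients $\rho^{\Delta+j-n}$ times logarithms. Only polynomials in $\bar\phi$ of degree $n-j$ survive, and for $j=0$ Section 2.2 shows that $\bar O$ is unchanged. The same holds at the other pole.

As a matrix in the space of operators, the correlator at small $\epsilon$ is thus $T\,F[u_*,\bar u_*]\,\bar T^{\mathsf T}$, up to terms that vanish with $\rho$. Here $T$ and $\bar T$ are block triangular with unit diagonal blocks. The matrix $F[u_*,\bar u_*]$ is block diagonal by charge conservation. Orthogonalization removes $T$ and $\bar T$, which proves (3.2).

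### 3.2 The difference with flat space

We introduce the notation

$$
U=y^2,\qquad V=(y-e)^2,\qquad L(y)=\log\frac VU,\qquad \int_y=\int\frac{d^4y}{\pi^2}.
$$

The backgrounds (2.6) and (2.8) differ by $\delta u(x)=b\log(x-e)^2$ and $\delta\bar u(y)=b\,L(y)$. These satisfy the conditions in (2.9). Define

$$
f(s,\bar s)=F[u_*+s\,\delta u,\ \bar u_*+\bar s\,\delta\bar u].
$$

Then $f(1,1)=G$, while $f(s,0)=f(0,\bar s)=G^{\rm mm}$. In terms of the Taylor coefficients of $f$,

$$
G-G^{\rm mm}=\sum_{j,k\ge1}f_{jk},\qquad f_{jk}=O(\beta_0^{\,j+k}). \tag{3.3}
$$

The estimate holds because each insertion of $\delta u$ or $\delta\bar u$ carries an explicit factor of $b$, and the remaining correlators are polynomial in the multiplicities. **The difference is therefore $O(\beta_0^2)$ at every loop order.**

To evaluate it, note that $\bar Q$ is unbroken at $s=0$. We can move $\bar Q^4$ from $\bar A$ onto $\mathcal C$ and use (2.4), as is done in the derivation of the $tt^*$ equations [3]. This gives

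$$
\partial_s\partial_{\bar s}f\big|_{s=0}=\int d^4x\,d^4y\;\delta u(x)\,\delta\bar u(y)\;\Box_x^2\,\big\langle A(x)\bar A(y)\,O(0)\bar O(\infty)\big\rangle_c , \tag{3.4}
$$

where the subscript means that $\langle A\bar A\rangle\langle O\bar O\rangle$ is removed.

As $x\to\infty$ the correlator tends to an $x$-independent term, due to the exchange of chiral operators of dimension $n-2$. In a conformal theory this term is proportional to $1/U^2$. It is annihilated by $\Box_x^2$, so we may subtract it:

$$
\frac{g^4}{16\pi^4}\,K(x,y)=\big\langle A(x)\bar A(y)\,O\bar O\big\rangle_c-\lim_{x\to\infty}\big\langle A(x)\bar A(y)\,O\bar O\big\rangle_c . \tag{3.5}
$$

The subtraction removes the only non-integrable singularity, the one at $y=0$. Since $L=O(1/|y|)$ at large $y$, the integral $\int_yL\,K(x,y)$ converges. By the OPE and scaling, it falls like $1/|x|$ at large $x$, up to logarithms, and grows at most logarithmically as $x\to0$. Since $\delta u(0)=0$, we can integrate by parts in (3.4) without boundary terms.

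Using $\Box^2\log(x-e)^2=-16\pi^2\delta^4(x-e)$ and writing $K(y)=K(e,y)$, we obtain

$$
\partial_s\partial_{\bar s}f\big|_{s=0}=-\kappa^2\int_yL(y)\,K_{\bar s}(y). \tag{3.6}
$$

The subscript records the background. At leading order in $b$ the couplings are constant, and we may add $\beta_0$ fundamental flavors to make the theory conformal. Hence, to all loops,

$$
\boxed{\,G=G^{\rm mm}-\kappa^2\int_yL(y)\,K(y)+O(\beta_0^3)\,} \tag{3.7}
$$

where $K$ is computed in the superconformal theory. The function $L$ is odd under $y\to e-y$, so only the odd part of $K$ contributes.

### 3.3 The operator $\operatorname{tr}\phi^2$

Let $O=A$, with $\beta_0$ arbitrary. At $s=0$ the correlator $\langle A(x)\bar O\rangle$ is independent of $x$, because $\partial_\mu A$ is $\bar Q$-exact. Therefore $K_{\bar s}$ is proportional to the fully connected part of $\langle A(e)A(0)\bar A(y)\bar A(\infty)\rangle$, in the background

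$$
u=u_0,\qquad \bar u=\bar u_0+b\big[(1-\bar s)\log U+\bar s\log V\big].
$$

The isometry $y\to e-y$ exchanges the two identical operators $A$ and maps $\bar s$ to $1-\bar s$. Hence $K_{\bar s}(e-y)=K_{1-\bar s}(y)$, and (3.6) is odd under $\bar s\to1-\bar s$.

Integrating over $0\le\bar s\le1$ gives $\sum_kf_{1k}=0$. The mirror argument gives $\sum_jf_{j1}=0$. It follows that $f_{12}$ and $f_{21}$ both equal $-f_{11}$ up to $O(\beta_0^4)$, and (3.3) reduces to $f_{12}$:

$$
G_{2,2}=G^{\rm mm}_{2,2}-\frac{\kappa^2}2\int_yL(y)\,\partial_{\bar s}K_{\bar s}(y)\Big|_{\bar s=0}+O(\beta_0^4). \tag{3.8}
$$

The derivative inserts one more factor of $b$. **For $\operatorname{tr}\phi^2$ the difference is thus $O(\beta_0^3)$ at every loop order**, and its leading coefficient can again be computed in the superconformal theory.

## 4 Correlators up to four loops

By (3.3) we can write

$$
G-G^{\rm mm}=g^{2n}\beta_0^2\sum_{k\ge2}\hat g^{2k}P_k ,
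$$

where $P_k$ has degree at most $k-2$ in the multiplicities. We now determine $P_2$, $P_3$ and $P_4$.

### 4.1 Bubble chains and two loops

The terms of highest degree in the multiplicities come from chains of hypermultiplet bubbles on the $n$ scalar lines. As in large-flavor QCD [16], a chain gives the propagator $g^2/\big[p^2\big(1+\kappa\log(p^2/p_0^2)\big)\big]$. Its Fourier transform is generated by

$$
\int\frac{d^4p}{(2\pi)^4}\frac{e^{ipx}}{p^2}\Big(\frac{p^2}{p_0^2}\Big)^{\nu}=\frac1{4\pi^2x^2}\Big(\frac4{p_0^2x^2}\Big)^{\nu}\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)} . \tag{4.1}
$$

The absence of a one-loop term requires $p_0=2e^{-\gamma}/\ell$. At $x^2=\ell^2$ the $\nu$-dependent factor is then $\exp\big[-\frac23\zeta(3)\nu^3+O(\nu^5)\big]$. Each line is therefore multiplied by

$$
1+4\zeta(3)\,\kappa^3+O(\kappa^5). \tag{4.2}
$$

The matrix model has no such terms, since its vertices start at order $g^4$ and are linear in the multiplicities.

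At two loops, $P_2$ is independent of $\mathcal R$, and (4.2) has no $\kappa^2$ term. Hence $P_2=0$, which is the result of [1].

### 4.2 Three loops

Appendix B shows that $P_3$ is a combination of $nN\,G^{(0)}$ and $n\beta_0\,G^{(0)}$ with numerical coefficients. The first coefficient vanishes by Section 3.3. The second follows from (4.2). Thus

$$
P_3=\tfrac12\,\zeta(3)\,n\,\beta_0\,G^{(0)} . \tag{4.3}
$$

### 4.3 Four loops

Let $S_{\mathcal R}^{abcd}=\operatorname{Tr}_{\mathcal R}T^{(a}T^bT^cT^{d)}$. Its contraction is $S_{\mathcal R}^{abdd}=s_{\mathcal R}\delta^{ab}$, with $s_{\mathcal R}=i_{\mathcal R}(C_{\mathcal R}-N/6)$ and $C_{\mathcal R}$ the quadratic Casimir. We define

$$
X_{\mathcal R}=n(n-1)\,n!\;S_{\mathcal R}^{a_1a_2b_1b_2}R_{\vec n}^{a_1a_2c_3\dots c_n}R_{\vec m}^{b_1b_2c_3\dots c_n},\qquad Y_{\mathcal R}=X_{\mathcal R}-n\,s_{\mathcal R}\,G^{(0)} . \tag{4.4}
$$

For $n=2$ one has $Y_{\mathcal R}=0$. The color analysis of Appendix B, together with Section 3.3, leaves four unknown numbers:

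$$
P_4=\big[c_1\,nN\beta_0+c_2\,n(n-2)N^2\big]G^{(0)}+c_3\,Y_{\mathcal R}+c_4\,Y_{\rm adj}. \tag{4.5}
$$

To fix them we need the ladder functions [17],

$$
\Phi_0=\frac1V,\qquad \Phi_{p+1}(y)=\int_z\frac{\Phi_p(z)}{z^2(z-y)^2}.
$$

We also need the crossed ladder $h(y)=\Phi_2(y')/V$, where $y'$ has $U'=U/V$ and $V'=1/V$. It is even under $y\to e-y$. The following integrals are evaluated in Appendix A:

$$
\begin{aligned}
I_0&=\int_y\frac{L^2}{UV}=4\zeta(3), & I_1&=\int_y\frac{L^2\Phi_1}{UV}=20\zeta(5),\\
I_2&=\int_y\int_z\frac{L(y)L(z)}{U_yV_yU_zV_z(y-z)^2}=10\zeta(5),\quad & I_3&=\int_y\frac{L\,h}{U}=15\zeta(5),\\
I_4&=\int_y\frac{L\,\Phi_2}{UV}=6\zeta(3)^2, & I_5&=\int_y\frac{L\,\Phi_1^2}{U}=12\zeta(3)^2 .
\end{aligned} \tag{4.6}
$$

**The term cubic in $\beta_0$.** We use (3.8). At one loop, a superconformal theory has the same four-point function as $\mathcal N=4$ SYM, because the difference is proportional to $i_{\mathcal R}-N$. For $n=2$ it reads

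$$
K=\frac{2g^4G^{(0)}}{UV}\Big[1-\hat g^2N\,\Phi_1(y)+O(g^4)\Big], \tag{4.7}
$$

and the integrand of $\Phi_1$ is the Born-level correlator with one Lagrangian insertion [18].

The derivative $\partial_{\bar s}$ inserts $-\int\delta\bar u\,\bar{\mathcal C}$. At separated points this weights the integrand of $\Phi_1$ with $-g^2\delta\bar u=-\kappa L$.

The contact terms are fixed by the two-point function. By Section 2.2, at constant $u$ the correlator $\langle A(x)\bar A(y)\rangle$ depends only on $u+\bar u(y)$, and it is proportional to $g^4(1+O(g^4))$. So there is no contact term with $A$, while $\bar A(y)$ is multiplied by $-2\kappa L(y)$. There is none at infinity, where $L=0$. Altogether,

$$
\partial_{\bar s}K=\frac{2g^4G^{(0)}\kappa}{UV}\bigg[-2L\,\big(1-\hat g^2N\Phi_1\big)+\hat g^2N\int_z\frac{L(z)}{U_zV_z(y-z)^2}\bigg].
$$

Inserting this in (3.8), the term of order $\beta_0^3$ in $G_{2,2}-G^{\rm mm}_{2,2}$ is

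$$
2g^4G^{(0)}\kappa^3\Big[I_0-\hat g^2N\big(I_1+\tfrac12I_2\big)\Big]=2g^4G^{(0)}\kappa^3\Big[4\zeta(3)-25\zeta(5)\,\hat g^2N\Big]. \tag{4.8}
$$

The first term reproduces (4.2), which was obtained without local couplings. This checks the sign and normalization of (3.6) and (3.8). The second term gives $c_1=-\frac{25}8\zeta(5)$.

**Diagrams with a hypermultiplet box.** The coefficient $c_3$ follows from (3.7). The tensor $S_{\mathcal R}$ enters the two-loop $K$ through the one-loop correlator $\langle\phi\phi\bar\phi\bar\phi\rangle$, and through a self-energy that only rescales the propagators. Box diagrams of this kind are known to give ladder integrals [5, 19]; we need the result at four distinct points.

Since $S_{\mathcal R}$ is totally symmetric, it suffices to take commuting scalars. These act as a mass $m=\sqrt2\,\phi$, and the effective action of one hypermultiplet is

$$
\Gamma=2\operatorname{Tr}\log(1+\mathsf G\,m\bar m)-\operatorname{Tr}\log(1+\mathsf S\,m\,\bar{\mathsf S}\,\bar m).
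$$

Here $\mathsf G=(-\Box)^{-1}$, and $\mathsf S,\bar{\mathsf S}$ are the Weyl propagators, with $\mathsf S\bar{\mathsf S}=\mathsf G$. The quartic term is finite and conformally invariant. We may therefore put the two fields $\phi$ at $\infty$ and $0$. They source $\bar m=\bar m_\infty+\bar m_0(x)$, with $\bar m_\infty$ constant.

Consider the term bilinear in $\bar m_\infty$ and $\bar m_0$. The spinor trace is $2k_1\!\cdot k_2=k_1^2+k_2^2-p^2$, where $p$ is the momentum entering at $\bar m_0$. The first two terms cancel the scalar loop, and we are left with

$$
\Gamma_4=-\bar m_\infty\operatorname{Tr}\big[\mathsf G\,m\,\mathsf G\,(-\Box\bar m_0)\,\mathsf G\,m\big].
$$

Since $\Box\bar m_0$ is a delta function, this is a double ladder:

$$
\big\langle\phi^{a_1}(0)\,\phi^{a_2}(\infty)\,\bar\phi^{b_1}(e)\,\bar\phi^{b_2}(y')\big\rangle=\frac{2g^4\hat g^4}{(4\pi^2)^2}\,S_{\mathcal R}^{a_1a_2b_1b_2}\,\Phi_2(y'). \tag{4.9}
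$$

At coincident points $\Phi_2(e)=6\zeta(3)$. This reproduces the term $3\zeta(3)\hat g^4X_{\mathcal R}$ of the two-loop correlator in [1].

If two legs of the box end on the same operator, (4.9) is proportional to a product of free propagators. Such diagrams contribute to $K$ only the even function $1/(UV)$, since terms in $1/U^2$ are subtracted.

Otherwise one leg ends on each of the four operators. The remaining legs of $A$ and $\bar A$ are then contracted either with $\bar O$ and $O$, or with each other. The two options give

$$
K\supset2g^{2n}\hat g^4\,h(y)\Big[\frac{X_{\mathcal R}}U+\frac{n\,s_{\mathcal R}G^{(0)}}V\Big]. \tag{4.10}
$$

Since $h$ is even and $L$ is odd, (3.7) turns this into $-2g^{2n}\kappa^2\hat g^4I_3\,Y_{\mathcal R}$. The combination $Y_{\mathcal R}$ required by (4.5) appears automatically, and $c_3=-\frac{15}2\zeta(5)$.

**Diagrams in common with $\mathcal N=4$ SYM.** For the last two coefficients we take $\mathcal R=\mathrm{adj}$, large $N$, and $O=\operatorname{tr}\phi^n$. The two-loop four-point function is given in [20], in eqs. (2.11) and (2.16) and the first two rows of Table 1. For $n\ge3$, in our notation, it is

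$$
K=\frac{n\,g^{2n}G^{(0)}}{UV}\Big[1-\hat g^2N\Phi_1+\frac{\hat g^4N^2}2\Big(E-\Phi_2-\tfrac12V\Phi_1^2\Big)+\dots\Big], \tag{4.11}
$$

where

$$
E=2\Phi_2(y)+2\Phi_2(e-y)+2h+\tfrac12(1+U+V)\Phi_1^2 .
$$

Both $\Phi_1$ and $E$ are even and drop out of (3.7). We obtain

$$
P_4=\tfrac18\,nN^2G^{(0)}\big(I_4+\tfrac12I_5\big)=\tfrac32\,\zeta(3)^2\,nN^2G^{(0)} .
$$

For these operators $Y_{\rm adj}=-\frac12nN^2G^{(0)}$ (Appendix B). Comparing with (4.5) for all $n\ge3$ gives $c_2=0$ and $c_3+c_4=-3\zeta(3)^2$.

### 4.4 Renormalized correlators

Collecting these results, for all operators, all $N$ and all $\mathcal R$,

$$
\boxed{
\begin{aligned}
G=G^{\rm mm}+g^{2n}\Big\{&\tfrac12\,\zeta(3)\,n\,\beta_0^3\,G^{(0)}\,\hat g^6\\
&-\beta_0^2\Big[\tfrac{25}8\,\zeta(5)\,nN\beta_0\,G^{(0)}+\tfrac{15}2\,\zeta(5)\big(Y_{\mathcal R}-Y_{\rm adj}\big)+3\,\zeta(3)^2\,Y_{\rm adj}\Big]\hat g^8+O(g^{10})\Big\}
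\end{aligned}} \tag{4.12}
$$

As an example, take SQCD with $N_f$ flavors, for which $\beta_0=2N-N_f$. Using the matrix-model expansion of [1], the three-loop correlator of $\operatorname{tr}\phi^2$ is

$$
\begin{aligned}
G_{2,2}=g^4\,\frac{N^2-1}2\Big\{1&+\frac{3\zeta(3)}{2N}\big[N_f(2N^2-3)-10N^3\big]\hat g^4\\
&+\Big[\zeta(3)(2N-N_f)^3-\frac{5\zeta(5)}{N^2}\big(N_f(N^4-3N^2+3)-14N^5\big)\Big]\hat g^6+O(g^8)\Big\}.
\end{aligned} \tag{4.13}
$$

The $\zeta(3)\hat g^6$ term is absent from the prediction of [1]. It is of the same order in the running coupling as the $\zeta(5)$ term, so taking $\mu\ell\gg1$ does not suppress it. A change of scale cannot remove it either, since that would generate a one-loop term.

At three loops the discrepancy can still be absorbed, for all operators at once, by evaluating the matrix model at $g'^2=g^2\big(1+\frac12\zeta(3)\beta_0^3\hat g^6\big)$. This coupling no longer runs exactly at one loop. The discrepancy also cancels in ratios such as $r=G_{3,3}^2/G_{2,2}^3$, which extends the observation of [6] to three loops.

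At four loops this is no longer so. Using (B.3), we find in SQCD

$$
\frac r{r^{\rm mm}}=1+\beta_0^2\Big[9\,\zeta(3)^2N^2-\frac{45}4\,\zeta(5)\Big(2N^2-\frac{3N_f}N\Big)\Big]\hat g^8+O(g^{10}). \tag{4.14}
$$

The bracket is negative for all $N\ge3$ and $0\le N_f<2N$. A redefinition of $g$ that reproduces $G_{2,2}$ must start at relative order $g^6$, and so leaves $r^{\rm mm}$ unchanged at this order. No choice of coupling therefore makes the matrix model reproduce both correlators.

## 5 Conclusions and perspectives

The matrix model of a non-conformal $\mathcal N=2$ theory computes the chiral/anti-chiral correlators exactly, but in the background (2.8), where the couplings vary logarithmically. The correlators at constant coupling differ from these by $O(\beta_0^2)$ in general, and by $O(\beta_0^3)$ for $\operatorname{tr}\phi^2$. This explains the two-loop agreement found in [1], and shows that two loops is the last order at which it holds. The corrections through four loops are given by (4.12). They were derived from Ward identities and lower-loop four-point functions; we have not checked them by a direct sum of all three- and four-loop diagrams.

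**Large $N$.** Consider single-trace operators in the 't Hooft limit with $\beta_0$ fixed, for instance with two antisymmetric hypermultiplets and fewer than four fundamental ones. Each insertion in (3.3) then costs a factor $bg^2\sim1/N$. At every order in the 't Hooft coupling, the matrix model gives the flat-space correlators up to relative order $1/N^2$, and $G_{2,2}$ up to relative order $1/N^3$. This supports its use in such theories. When $\beta_0$ grows like $N$, the terms in (4.12) already affect the planar limit.

**Higher orders.** Formula (3.7) gives the coefficient of $\beta_0^2$ at $k$ loops from a four-point function at $k-2$ loops. The three-loop correlators of [20] could thus be used to obtain five-loop terms. It would also be interesting to find the analogue of (2.8) for the circular Wilson loop, where we expect similar corrections.

## A Conformal integrals

Write $y^2=e^{2t}$, and let $\vartheta$ be the angle between $y$ and $e$. We use

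$$
d=\frac V{|y|}=2\cosh t-2\cos\vartheta,\qquad \chi_k=\frac{\sin k\vartheta}{\sin\vartheta},\qquad \int d\Omega\,\chi_k\chi_l=2\pi^2\delta_{kl}.
$$

Since $-\Box\Phi_{p+1}=4\Phi_p/U$, the functions $\Psi_p=|y|\,\Phi_p$ have the expansion

$$
\Psi_p=\sum_{k\ge1}\chi_k\int\frac{d\omega}{2\pi}\,\frac{4^p\,2k\;e^{i\omega t}}{(\omega^2+k^2)^{p+1}} . \tag{A.1}
$$

With $\tau=k|t|$, the coefficients of $\chi_k$ in $\Psi_0=1/d$, $\Psi_1$ and $\Psi_2$ are respectively

$$
e^{-\tau},\qquad \frac{2(1+\tau)}{k^2}\,e^{-\tau},\qquad \frac{2(3+3\tau+\tau^2)}{k^4}\,e^{-\tau}.
$$

**The integrals $I_0,\dots,I_3$.** We change variables to $y'$ and let $t,\vartheta$ refer to this point. Then

$$
L=-2t,\qquad d^4y=\frac{d^4y'}{V'^4},\qquad \Phi_1(y)=V'\Phi_1(y'),\qquad h=V'\Phi_2(y').
$$

This gives

$$
I_0=\frac4{\pi^2}\int dt\,d\Omega\;t^2\,\Psi_0^2=16\,\zeta(3)\int_0^\infty d\tau\,\tau^2e^{-2\tau}=4\zeta(3),
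$$

$$
I_1=\frac4{\pi^2}\int dt\,d\Omega\;t^2\,\Psi_0\Psi_1=32\,\zeta(5)\int_0^\infty d\tau\,\tau^2(1+\tau)\,e^{-2\tau}=20\zeta(5).
$$

In $I_2$ the three points $e,y',z'$ are joined pairwise by the translation-invariant propagator $1/d$. By symmetry among them, the integral of $(t_y-t_z)^2$ equals that of $t_y^2$. Hence the integral of $t_yt_z$ is half that of $t_y^2$, and $I_2=\frac12I_1$.

In $I_3$ we keep the part of the integrand that is even in $t$, and use $\partial_t\Psi_0=-2\sinh t/d^2$:

$$
I_3=-\frac2{\pi^2}\int dt\,d\Omega\;\frac{t\,e^{-t}\,\Psi_2}{d^2}=-\frac1{\pi^2}\int dt\,d\Omega\;t\,\Psi_2\,\partial_t\Psi_0=8\zeta(5)\int_0^\infty d\tau\,\tau(3+3\tau+\tau^2)\,e^{-2\tau}=15\zeta(5).
$$

**The integral $I_4$.** In the original variable $L=\log d-t$, and the second term drops out by parity. Therefore $I_4=\pi^{-2}\int dt\,d\Omega\,\Psi_2\log d/d$. We obtain $\log d/d$ by differentiating, at $\Delta=1$, the standard expansion

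$$
d^{-\Delta}=\sum_k\chi_k\int\frac{d\omega}{2\pi}\,e^{i\omega t}\,\frac k2\,\frac{\Gamma(2-\Delta)}{\Gamma(\Delta)}\,\bigg|\frac{\Gamma\big(\frac{k-1+\Delta+i\omega}2\big)}{\Gamma\big(\frac{k+3-\Delta+i\omega}2\big)}\bigg|^2 .
$$

The result is

$$
I_4=128\sum_kk^2\int\frac{d\omega}{2\pi}\,\frac{2\psi(1)-\psi\big(\frac{k+i\omega}2\big)-\psi\big(1+\frac{k+i\omega}2\big)}{(\omega^2+k^2)^4}.
$$

We close the contour on the pole at $i\omega=k$. With $H_j=\sum_{l\le k}l^{-j}$, this gives

$$
I_4=\sum_k\Big[\frac{35}{k^6}-\frac{40H_1}{k^5}+\frac{20(\zeta(2)-H_2)}{k^4}+\frac{8(\zeta(3)-H_3)}{k^3}+\frac{2(\zeta(4)-H_4)}{k^2}\Big].
$$

The required Euler sums are [21]

$$
\sum_k\frac{H_1}{k^5}=\tfrac74\zeta(6)-\tfrac12\zeta(3)^2,\qquad \sum_k\frac{H_2}{k^4}=\zeta(3)^2-\tfrac13\zeta(6),
$$

$$
\sum_k\frac{H_3}{k^3}=\tfrac12\zeta(3)^2+\tfrac12\zeta(6),\qquad \sum_k\frac{H_4}{k^2}=\tfrac{37}{12}\zeta(6)-\zeta(3)^2 .
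$$

Since $\zeta(2)\zeta(4)=\frac74\zeta(6)$, the $\zeta(6)$ terms cancel and $I_4=6\zeta(3)^2$.

**The integral $I_5$.** Label the points $0,\infty,e,y$ by $1,2,3,4$, and the two internal points of the ladders by $5,6$. Both $I_4$ and $I_5$ integrate $L=\log\big(x_{12}^2x_{34}^2/x_{14}^2x_{23}^2\big)$ over six points, modulo conformal transformations. In both, the weight is the octahedron graph, with a factor $1/x_{ij}^2$ for every pair except three disjoint ones.

The integral of a conformal invariant $\sum c_{ij}\log x_{ij}^2$ is linear in the $c_{ij}$ and respects the symmetries of the octahedron. It is therefore proportional to the sum of the $c_{ij}$ over the three missing pairs. These are $(12),(36),(45)$ for $I_4$, and $(12),(34),(56)$ for $I_5$. The sums are 1 and 2, so $I_5=2I_4$.

## B Identities for color factors

We expand each hypermultiplet trace in symmetrized traces and structure constants. Traces of odd rank cancel between $\mathcal R$ and $\bar{\mathcal R}$. By varying the multiplicities, $i_{\mathcal R}$ can be changed independently of the traces of higher rank.

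Regard the $k$-loop difference $\beta_0^2P_k$ as a polynomial in $i_{\mathcal R}$. By long division, $P_k$ is determined by its terms of degree $j\ge2$. These come only from the flat-space diagrams. Extracting a factor of $i_{\mathcal R}$ replaces a hypermultiplet loop by a line or by a tree of structure constants. The coefficient of $i_{\mathcal R}^j$ is therefore made of color factors of $(k-j)$-loop diagrams.

Lines that carry only bubble chains contribute the factor (4.2). For $k\le4$, its $\kappa^3$ term can multiply only the tree level or the vanishing one-loop term. Apart from the contribution $4n\zeta(3)\kappa^3$ itself, such lines can be treated as free. In particular there is no $i_{\mathcal R}^4$ term at four loops.

Let $T_i^a$ be the adjoint generator acting on the $i$-th index of $R_{\vec n}$. Gauge invariance gives $\sum_iT_i^a=0$. The one-loop color factors are

$$
\sum_iT_i\!\cdot\!T_i=nN,\qquad \sum_{i\ne j}T_i\!\cdot\!T_j=-nN .
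$$

This proves the form of $P_3$ used in Section 4.2.

By charge conservation, each connected piece of a diagram has as many legs on $O$ as on $\bar O$. The two-loop color factors without $i_{\mathcal R}$ are then of four kinds.

- A correction to one line gives $nN^2$ or $n\,s_{\mathcal R}$.
- A correction joining two lines gives $nN^2G^{(0)}$, $X_{\mathcal R}$ or $X_{\rm adj}$. In particular, the adjoint box $B=\sum_{i\ne j}(T_i\!\cdot\!T_j)^2$ gives $X_{\rm adj}+\frac16nN^2G^{(0)}$.
- A tree joining three lines is either $f^{abc}T_i^aT_j^bT_l^c$, which vanishes on symmetric tensors, or $\sum(T_i\!\cdot\!T_j)(T_j\!\cdot\!T_l)=nN^2-B$. The sum is over distinct indices, and we used $\sum_{l\ne i,j}T_l=-T_i-T_j$.
- Two disjoint one-loop pieces give combinations of $nN^2$ and $n^2N^2$, or $\sum(T_i\!\cdot\!T_j)(T_l\!\cdot\!T_m)=n(n-4)N^2+2B$.

Consequently $P_4$ is a combination, with numerical coefficients, of

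$$
nN\beta_0\,G^{(0)},\quad nN^2G^{(0)},\quad n^2N^2G^{(0)},\quad n\,s_{\mathcal R}G^{(0)},\quad X_{\mathcal R},\quad X_{\rm adj}. \tag{B.1}
$$

For $n=2$ we have $X_{\mathcal R}=2s_{\mathcal R}G^{(0)}$, with $s_{\rm adj}=\frac56N^2$. By Section 3.3, $P_4$ must then vanish whenever $\beta_0=0$, for any $s_{\mathcal R}$. These two conditions reduce (B.1) to (4.5).

It remains to evaluate $Y$ in the cases used in the text. In the Gaussian model, contracting $\operatorname{Tr}_{\rm adj}a^4=2N\operatorname{tr}a^4+6(\operatorname{tr}a^2)^2$ with two legs of each operator gives $6X_{\rm adj}$. For $\operatorname{tr}\phi^n$ with $n\ge3$ at large $N$, the double trace is subleading and $\operatorname{tr}a^4$ gives $nNG^{(0)}$. Hence

$$
X_{\rm adj}=\tfrac13\,nN^2G^{(0)},\qquad Y_{\rm adj}=-\tfrac12\,nN^2G^{(0)} . \tag{B.2}
$$

At finite $N$, the two-loop coefficient found in [1] is

$$
3\zeta(3)\big[Y_{\mathcal R}-Y_{\rm adj}+3n(s_{\mathcal R}-s_{\rm adj})G^{(0)}\big].
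$$

For $\operatorname{tr}\phi^3$ in SQCD it equals $\frac{9\zeta(3)}{2N}\big[N_f(N^2-3)-4N^3\big]G^{(0)}$. With $s_{\rm fund}=(2N^2-3)/12N$, this gives

$$
Y_{\rm fund}=-\frac9{4N}\,G^{(0)},\qquad Y_{\rm adj}=-\frac32N^2G^{(0)} . \tag{B.3}
$$
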